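# Density-wave order in the Bose-metal regime of hard-core bosons on a modulated honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-filled hard-core bosons with frustrated hopping on the honeycomb lattice have an intermediate regime that has been described both as a Bose metal and as a charge density wave. We determine its nature rigorously when the bonds carry a strong periodic modulation that preserves particle-hole symmetry. In an explicit region of second-neighbor hopping $J_2$, Haldane phase $\phi$ and repulsion $V$, we prove density-wave order at zero and low temperature, with exponential decay of the one-body density matrix. At $V=\phi=0$ the region is $1/4<J_2/J_1<(\sqrt{10}-2)/3$, and both endpoints are sharp in the limit of strong modulation. A spin-1/2 XY model with no $S^zS^z$ coupling therefore orders along $z$. We also show that the effective action used in an earlier Monte-Carlo study cannot detect this order. The theorem does not cover the unmodulated lattice.

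## I. Introduction

The realization of the Haldane model in an optical lattice [1] has drawn attention to its bosonic counterpart. For hard-core bosons with positive hopping amplitudes, this is a frustrated spin-1/2 antiferromagnet.

Nakafuji and Ichinose [2] obtained phase diagrams of the model by simulating an approximate sign-free action on up to $6\times6$ unit cells. At intermediate $J_2/J_1$ and small $\phi$ and $V$, they found a Bose metal (BM) with no long-range order and no thermal transition. A charge density wave (CDW) appeared only at larger $V$. They asked whether density order might persist deep inside the BM regime.

The BM was first proposed on the basis of exact diagonalization [3]. Zhu, Huse and White [4] instead found CDW order, or $z$-Néel order in spin language, for $0.22<J_2/J_1<0.36$ at $V=\phi=0$. Coupled-cluster [5] and recent tensor-network calculations [6] give nearly the same interval. The analytic treatments use Chern-Simons mean-field theory [7] or spin waves [8]. The rigorous result of Ref. [9] concerns in-plane order without frustration, for large spin. We know of no proof that frustrated hopping alone produces a CDW on this lattice, for any pattern of positive amplitudes.

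In this paper we give such a proof, for the quantum Hamiltonian on the infinite lattice and including complex hopping. To obtain a small parameter we weaken a periodic set of bonds, as has been done for other frustrated and correlated systems [10]. The key observation is that frustration gives a four-site star a ground doublet whose two states differ by two bosons. The weak couplings must be sufficiently small, and we do not estimate the thresholds.

Section II defines the model and states the theorem. Section III develops the path-integral expansion. Section IV solves the finite clusters, and Sec. V completes the proof. Section VI returns to the action of Ref. [2], and Sec. VII concludes.

## II. Model Hamiltonian and main result

Let $\zeta=e^{2\pi i/3}$. The honeycomb lattice $\mathcal H$ consists of the points $x\in\mathbb Z[\zeta]$ with $x\equiv\epsilon_x=\pm1$ modulo $1-\zeta$. The sign $\epsilon_x$ labels the sublattice, and the neighbors of $x$ are $y_j=x+\epsilon_x\zeta^j$, $j\in\mathbb Z_3$.

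The residues modulo 2 are $0,1,\zeta,\zeta^2$, so each site outside $2\mathcal H$ has exactly one neighbor in $2\mathcal H$. The lattice is therefore tiled by *stars*, each consisting of a center in $2\mathcal H$ and three leaves. The stars again form a honeycomb lattice. Adjacent stars have their centers at opposite corners of a hexagon and are joined by two nearest-neighbor (NN) bonds between leaves.

Repeating the construction groups the stars into *clusters* of 16 sites. Each cluster has one central and three outer stars. The clusters form the honeycomb lattice $4\mathcal H$.

Give a NN bond the weight $w=1$ inside a star, $w=g$ between stars of one cluster, and $w=\lambda$ between clusters. The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_{\langle i,j\rangle}w_{ij}\Big[J_1(a_i^\dagger a_j+{\rm H.c.})+V(n_i-\tfrac12)(n_j-\tfrac12)\Big]\\
&+J_2\sum_x\sum_{j\in\mathbb Z_3}w_{xy_j}w_{xy_{j+1}}\big(e^{i\phi_x}a^\dagger_{y_{j+1}}a_{y_j}+{\rm H.c.}\big),
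\end{aligned}\tag{1}
$$

with $J_1>0$ and $J_2,V\ge0$. The original Haldane pattern is $\phi_x=\phi$, and the modified pattern is $\phi_x=\epsilon_x\phi$. For $g=\lambda=1$, Eq. (1) is the model of Ref. [2] at its half-filling chemical potential.

We set $J_1=1$ and write $S_i^+=a_i^\dagger$, $S_i^z=n_i-\frac12$. The *charge* $q$ of a set of sites is its total $S^z$. We use the gauge $a_i\to\epsilon_ia_i$, in which the NN hopping is negative.

Each term of $H$ conserves charge. It also commutes with the antiunitary particle-hole transformation $\Theta$, which is complex conjugation combined with $n_i\to1-n_i$. In addition, $H$ is invariant under:

- superlattice translations;
- $2\pi/3$ rotations about cluster centers;
- a map $\iota$ exchanging the sublattices, namely $x\to-x$ for the original pattern and $x\to-\bar x$ for the modified one.

The modulation thus favors neither sublattice. Define

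$$
t=J_2\cos\phi,\qquad \nu=\sqrt3J_2\sin\phi,\qquad u=t+V/2,\qquad R=\sqrt{u^2+3},
$$

and let $\mathcal R$ be the set of parameters $(J_2,\phi,V)$ for which

$$
R>\max\big\{2-t,\ 2t+\sqrt{1+\nu^2}\big\}.\tag{2}
$$

In $\mathcal R$ we have $u>0$. Indeed, $u\le0$ would imply $t\le u\le0$ and hence $R\le\sqrt{t^2+3}<2-t$.

An equilibrium state means an infinite-volume KMS state for $T>0$ and an infinite-volume ground state for $T=0$.

**Theorem.** *The following statements hold for both flux patterns.*

*(a) Fix a compact subset of $\mathcal R$. Take $g>0$ sufficiently small, and then $\lambda>0$ sufficiently small. There is $T_0>0$ such that, throughout this subset and for $0\le T\le T_0$, $H$ has two periodic half-filled equilibrium states, exchanged by $\Theta$, with*

$$
\pm\epsilon_i\langle n_i-\tfrac12\rangle_\pm\ge\frac{u}{4R},\qquad
|\langle a_i^\dagger a_j\rangle_\pm|\le Ce^{-|i-j|/\xi}\tag{3}
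$$

*for all $i,j$, where $C,\xi<\infty$. Every star has $|\langle q\rangle_\pm|\ge\frac12$.*

*(b) Suppose that (2) is strictly reversed and $\lambda\le g$. In every ground state, each star has $\langle q^2\rangle=O(g)$. If also $\phi=0$, then $\langle n_i\rangle=\frac12+O(\sqrt g)$.*

At $V=\phi=0$, condition (2) becomes

$$
\frac14<\frac{J_2}{J_1}<\frac{\sqrt{10}-2}{3}=0.387\ldots,\tag{4}
$$

and the lower bound in (3) exceeds $1/28$.

## III. Path-integral expansion

We need a low-temperature expansion in which terms acting only on excited states may be much larger than the domain-wall energy. The method is quantum Pirogov-Sinai theory [11,12], whose two-scale form is due to Ref. [13]. We prove the version that we use.

On each cluster $X$, let $\pi_X^\pm$ be orthogonal rank-one projections of definite charge, exchanged by $\Theta$. Put $\pi_X^*=1-\pi_X^+-\pi_X^-$ and $\Pi_Z=\prod_{X\in Z}(1-\pi_X^*)$. Consider

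$$
H'=\sum_XH_X+\kappa\sum_{\langle X,Y\rangle}(\pi_X^+\pi_Y^-+\pi_X^-\pi_Y^+)+\sum_X(b_X+r_X).\tag{5}
$$

Here $H_X$ acts on $X$, with $H_X\pi_X^\pm=0$, $H_X\ge\gamma\pi_X^*$ and $\gamma\ge\kappa>0$. The Hermitian operators $b_X,r_X$ act in a ball $Z_X$ of fixed radius and satisfy

$$
b_X\Pi_{Z_X}=0,\qquad\|b_X\|\le\varepsilon\gamma,\qquad\|r_X\|\le\varepsilon\kappa.\tag{6}
$$

All of $H_X,b_X,r_X$ conserve charge and commute with $\Theta$.

**Lemma 1.** *Given $\delta>0$, there are $\varepsilon_0,\theta>0$, depending only on $\delta$, the radius and the local dimension, with the following property. If $\varepsilon\le\varepsilon_0$ and $T\le\kappa/\theta$, then $H'$ has an equilibrium state with $\langle\pi_X^+\rangle\ge1-\delta$ for all $X$. In this state*

$$|\langle AB\rangle|\le C\|A\|\|B\|e^{-c|X-Y|}$$

*whenever $A$ and $B$ act in $Z_X$ and $Z_Y$ and change the charge by $+1$ and $-1$.*

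*Proof.* Take $T>0$ and freeze the clusters outside a large parallelogram in the state $+$. Expand the partition function in $b$ and $r$ by Duhamel's formula, inserting $1=\pi^++\pi^-+\pi^*$ between operators. A *history* consists of the insertions and the resulting labels, which are piecewise constant in imaginary time.

Let $N_*$ count the labels $*$, and let $N_{\rm w}$ count the bonds joining opposite signs. Put $E=\gamma N_*+\kappa N_{\rm w}$, and let $I$ be the time integral of $E$.

*Contours.* Divide time into slices of length $\Delta\tau$ with $\theta\le\kappa\Delta\tau\le2\theta$. Divide space into parallelogram blocks of $v$ clusters. Choose the blocks so large that any insertion touching a cluster of a block, or a neighbor of such a cluster, is centered in the surrounding $3\times3$ blocks.

A space-time cube is *active* if it contains the center of an insertion, a label $*$, or an endpoint of a bond with opposite signs. It is *bad* if it equals or touches an active cube. All other cubes carry a constant sign, and touching ones have equal signs.

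A *contour* $\Gamma$ is a connected component of bad cubes, together with the signs adjacent to it. Its number of cubes is $|\Gamma|$. Every closed surface separates $\mathbb R^2\times S^1$, so each component of the complement of $\Gamma$ receives a single sign. Since $\pi^\pm$ have rank one, the weight of a history factorizes over its contours. Let $\rho(\Gamma)$ be the total weight of histories whose only contour is $\Gamma$.

*Weights.* Consider such a history with $n=n_b+n_r$ insertions. An active cube with no insertion centered in the nine surrounding cubes of its slice contains a defect throughout that slice. Hence

$$|\Gamma|\le27(9n+2I/\theta).$$

Given $a>0$, choose $\theta=108a$ and put $\varepsilon'=\varepsilon e^{243a}$. If $d$ is the local dimension, the weight of the history has modulus at most

$$
d^{v|\Gamma|}e^{-a|\Gamma|}\,(\varepsilon'\gamma)^{n_b}(\varepsilon'\kappa)^{n_r}e^{-I/2}.\tag{7}
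$$

Fix the labels at time zero, in at most $3^{v|\Gamma|}$ ways. Drop periodicity and sum the last three factors of (7) forward in time.

Let $\ell$ be the number of clusters in a ball. By (6), a $b$ insertion requires a label $*$ in its ball. Including the choice of new labels, the total rate of these insertions is at most $\ell3^\ell\varepsilon'\gamma N_*$. For small $\varepsilon$ this is at most the decay rate $E/2$. The integrated rate of $r$ insertions is at most $2\theta3^\ell\varepsilon'v|\Gamma|\le|\Gamma|$. Gronwall's inequality gives

$$
|\rho(\Gamma)|\le\big[(3d)^ve^{1-a}\big]^{|\Gamma|}\equiv e^{-a'|\Gamma|},\tag{8}
$$

where $a'$ can be made arbitrarily large.

*Removal of the signs.* Let $\mathcal Z^\pm(U)$ be the contour partition function in a region $U$ with boundary sign $\pm$. A region with boundary sign $-$ cannot meet the frozen set, which is connected, unbounded and labeled $+$. For such a region, $\Theta$ gives $\mathcal Z^-(U)=\overline{\mathcal Z^+(U)}$. The two therefore differ only by a phase.

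Replace $\mathcal Z^-$ by $\mathcal Z^+$ in every contour interior, working inward, and absorb each phase into the enclosing contour. This produces a gas of non-touching contours with weights $\tilde\rho$, where $|\tilde\rho|=|\rho|$.

We use the following form of the Kotecký-Preiss theorem [14]. Suppose that, for every $\Gamma$, the sum of $|\tilde\rho(\Gamma')|e^{|\Gamma'|}$ over contours touching $\Gamma$ is at most $|\Gamma|$. Then the partition function is nonzero, and deleting a family $\mathcal D$ of contours changes its logarithm by at most $\sum_{\Gamma\in\mathcal D}|\tilde\rho(\Gamma)|e^{|\Gamma|}$. At most $C^k$ contours of size $k$ contain or surround a given cube, so the hypothesis holds for large $a'$.

*Observables.* If the label at $(X,0)$ is not $+$, a nonempty family $\mathcal G$ of contours contains or surrounds its cube. Fix $\mathcal G$ and sum over all other contours as above. Up to a phase, the result is the gas partition function with certain contours deleted: those that touch $\mathcal G$, and those that contain or surround the cube. Its ratio to the full partition function has modulus at most $\exp(1+\sum_{\Gamma\in\mathcal G}|\Gamma|)$. Thus, for large $a'$,

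$$
\langle1-\pi_X^+\rangle\le e\Big[\exp\Big(\sum_{k\ge1}C^ke^{-(a'-1)k}\Big)-1\Big]\le\delta .
$$

For $\langle AB\rangle$, treat $A$ and $B$ as two prescribed insertions. This changes (8) by a constant times $\|A\|\|B\|$. A contour containing just one of them has zero weight by charge conservation. One contour must therefore contain both, and its size is at least a constant times $|X-Y|$. The same summation gives exponential decay.

All bounds are uniform in the volume and in $T$. A subsequential infinite-volume limit is a KMS state, and a further limit $T\to0$ is a ground state [15]. ∎

## IV. Spectra of stars and clusters

### A. A single star

Let $\mathbf S_c$ be the center spin and $\mathbf L$ the total spin of the leaves. The star Hamiltonian is

$$
-(S_c^+L^-+{\rm H.c.})+VS_c^zL^z+J_2\sum_j(e^{i\phi}S_{j+1}^+S_j^-+{\rm H.c.}).\tag{9}
$$

Reversing the flux or the numbering of the leaves replaces $\nu$ by $-\nu$. This affects none of the bounds below.

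Denote the full and empty leaf states by $|f\rangle$ and $|e\rangle$. For $m=0,\pm1$, set

$$
|h_m\rangle=\tfrac1{\sqrt3}\sum_j\zeta^{mj}S_j^-|f\rangle,\qquad
|p_m\rangle=\tfrac1{\sqrt3}\sum_j\zeta^{mj}S_j^+|e\rangle .
$$

The $J_2$ term equals $2t$ on $h_0$ and $p_0$. For $m=\pm1$ it equals $-t-m\nu$ on $h_m$ and $-t+m\nu$ on $p_m$. Also $L^-f=\sqrt3h_0$, $L^-h_0=2p_0$ and $L^-h_{\pm1}=-p_{\pm1}$. The spectrum for $q\ge0$ follows, and $\Theta$ gives the rest.

| $q$ | $m$ | Basis | Energies |
|---|---|---|---|
| 2 | 0 | $(\uparrow,f)$ | $3V/4$ |
| 1 | 0 | $(\downarrow,f),(\uparrow,h_0)$ | $t-V/4\pm R$ |
| 1 | $\pm1$ | $(\uparrow,h_m)$ | $-t-m\nu+V/4$ |
| 0 | 0 | $(\downarrow,h_0),(\uparrow,p_0)$ | $2t-V/4\pm2$ |
| 0 | $\pm1$ | $(\downarrow,h_m),(\uparrow,p_m)$ | $-t-V/4\pm\sqrt{1+\nu^2}$ |

The first and third rows lie strictly above the lower levels of the second and fifth rows, respectively. Relative to $t-V/4-R$, the lower neutral levels have energies

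$$
\Delta_0=R+t-2,\qquad\Delta_1=R-2t-\sqrt{1+\nu^2}.\tag{10}
$$

Condition (2) says precisely that both are positive. The ground space is then the doublet

$$
|+\rangle=c|\!\downarrow,f\rangle+s|\!\uparrow,h_0\rangle,\qquad|-\rangle=\Theta|+\rangle,
$$

with $c,s>0$, $c^2-s^2=u/R$ and $2cs=\sqrt3/R$. Its charge is $\tau=\pm1$. Projected onto the doublet,

$$
S_c^z\to-\frac{u}{2R}\,\tau,\qquad S_j^z\to\mu\tau,\qquad\mu=\frac13\Big(1+\frac u{2R}\Big)\ge\frac u{2R}.\tag{11}
$$

The neutral states in (10) are

$$
\chi_0=\frac{|\!\downarrow,h_0\rangle+|\!\uparrow,p_0\rangle}{\sqrt2},\qquad
\chi_m=x_m|\!\downarrow,h_m\rangle-x_{-m}|\!\uparrow,p_m\rangle\quad(m=\pm1).
$$

Here $x_{\pm1}>0$, $x_1^2+x_{-1}^2=1$ and $2x_1x_{-1}=(1+\nu^2)^{-1/2}$. They satisfy $\Theta\chi_0=\chi_0$ and $\Theta\chi_{\pm1}=-\chi_{\mp1}$. The identities

$$
S_j^-f=\tfrac1{\sqrt3}\sum_m\zeta^{-mj}h_m,\qquad S_j^-h_0=p_0-\tfrac13\sum_m\zeta^{-mj}p_m
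$$

give, for $m=\pm1$,

$$
\begin{aligned}
\langle\chi_0|S_j^-|+\rangle&=\alpha\equiv\tfrac1{\sqrt2}\big(\tfrac c{\sqrt3}+\tfrac{2s}3\big),&
\langle\chi_0|S_c^-|+\rangle&=\eta\equiv\tfrac s{\sqrt2},\\
\langle\chi_m|S_j^-|+\rangle&=\zeta^{-mj}\beta_m,&
\langle\chi_m|S_c^-|+\rangle&=0,
\end{aligned}\tag{12}
$$

where $\beta_m=x_mc/\sqrt3+x_{-m}s/3$.

### B. Two stars in the $V=0$ case

Number the leaves of adjacent stars $X,Y$ so that leaf $j=\pm1$ of $X$ is joined to leaf $j$ of $Y$. The coupling is the bond weight times $F+F^\dagger$, where

$$
F=\sum_{j=\pm1}\big[-S^-_{Xj}S^+_{Yj}+J_2e^{ij\phi_1}S^-_{Xc}S^+_{Yj}+J_2e^{ij\phi_2}S^-_{Xj}S^+_{Yc}\big].\tag{13}
$$

The phases for $j=\pm1$ are opposite because the two paths around the hexagon turn in opposite senses. We allow all choices $\phi_1,\phi_2\in\{\phi,-\phi\}$, which covers both flux patterns.

Let $G$ be the inverse excitation energy of the two stars, set to zero on their ground space. The second-order Hamiltonian is the projection of $-(F+F^\dagger)G(F+F^\dagger)$ onto that space. Charge conservation and $\Theta$ give it the form

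$$
{\rm const}+\tfrac K2\tau_X\tau_Y-(P\tau_X^-\tau_Y^++{\rm H.c.}),\qquad K=D-D'.\tag{14}
$$

Here $\tau^\pm=|\pm\rangle\langle\mp|$, and $-D$ and $-D'$ are the diagonal elements in $|{+-}\rangle$ and $|{++}\rangle$. The coefficient $K$ is an induced repulsion, while $P$ transfers a pair of bosons. They arise at the same order, so we must compare them.

**Lemma 2.** *Everywhere in $\mathcal R\cap\{V=0\}$, $K\ge|P|+0.08$.*

*Proof.* At $V=0$, condition (2) implies $\frac14<t<0.39$. Hence

$$
\tfrac74\le R\le1.776,\qquad\tfrac47\le c^2\le0.61,\qquad0.39\le s^2\le\tfrac37,\qquad\eta\le0.463 .
$$

It also implies

$$
\nu^2<(R-2t)^2-1\le(1-t)(2-5t)\le(1-t)^2\le\tfrac9{16}.
$$

Since $2R-t$ decreases on this interval, (10) gives $\Delta_0+\Delta_1\le2R-t-3\le\frac14$. Also $2\Delta_0\le\frac13$. Finally,

$$
\alpha^2=\frac16+\frac{s^2}{18}+\frac1{3R}>0.61^2,\qquad
\beta_1\beta_{-1}=x_1x_{-1}\Big(\frac{c^2}3+\frac{s^2}9\Big)+\frac1{6R}>0.18,
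$$

where the second bound uses $x_1x_{-1}\ge\frac25$ and $c^2/3+s^2/9\ge\frac5{21}$.

*Destructive interference in $P$.* Summing over product eigenstates $n$ with excitation energies $E_n$,

$$
P=\sum_n\frac{\overline{\langle n|F^\dagger|{-+}\rangle}\,\langle n|F|{+-}\rangle}{E_n}.\tag{15}
$$

We have $F^\dagger|{-+}\rangle=\Theta F|{+-}\rangle$. By the Cauchy-Schwarz inequality, the absolute values of the terms in (15) therefore sum to at most $\langle{+-}|F^\dagger GF|{+-}\rangle\le D$.

For $n=\chi_0\otimes\chi_0$, both amplitudes equal $-2\alpha(\alpha-2t\eta)$. This state contributes

$$
P_{\rm e}=\frac{4\alpha^2(\alpha-2t\eta)^2}{2\Delta_0}\ge12(0.61)^2(0.248)^2>\frac14 .
$$

For $n=\chi_m\otimes\chi_0$ with $m=\pm1$, Eqs. (12) and (13) give

$$
\langle n|F|{+-}\rangle=\beta_m(\alpha-\eta t+m\eta\nu'),\qquad
\langle n|F^\dagger|{-+}\rangle=-\beta_{-m}(\alpha-\eta t-m\eta\nu'),
$$

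with $\nu'=\sqrt3J_2\sin\phi_2=\pm\nu$. The states $\chi_0\otimes\chi_m$ give the same product. These four states together contribute $-P_{\rm o}$, where

$$
P_{\rm o}=\frac{4\beta_1\beta_{-1}\big[(\alpha-\eta t)^2-\eta^2\nu^2\big]}{\Delta_0+\Delta_1}.
$$

Because $|\nu|\le1-t$, the bracket is at least $(\alpha-\eta)(\alpha+\eta-2\eta t)\ge0.147\times0.61$. Thus $P_{\rm o}\ge16(0.18)(0.147)(0.61)>\frac14$. The two contributions have opposite signs, so

$$
|P|\le D-2\min(P_{\rm e},P_{\rm o})\le D-\tfrac12.\tag{16}
$$

*Bound on $D'$.* In $F|{++}\rangle$, star $Y$ is full and star $X$ is in the state

$$
\big[z_1(S_1^-+S_{-1}^-)+iz_2(S_1^--S_{-1}^-)+z_3S_c^-\big]|+\rangle,
$$

with $z_1=tc-s/\sqrt3$, $z_2=c\nu'/\sqrt3$ and $z_3=2ts/\sqrt3$. The bounds above give $-1/(2\sqrt7)\le z_1<0$. The squared norm is

$$
2z_1^2+2z_2^2\Big(c^2+\frac{s^2}3\Big)+z_3^2s^2+\frac{4z_1z_3cs}{\sqrt3}\le0.072+0.170+0.038=0.28,
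$$

where we dropped the negative last term. The full star has excitation energy $R-t\ge1.36$. The same estimates apply to $F^\dagger|{++}\rangle$. Hence $D'\le0.56/1.36<0.42$, and (16) proves the lemma. ∎

### C. The sixteen-site cluster

By compactness, it suffices to prove part (a) uniformly in a small closed neighborhood of each point of $\mathcal R$. Near a point with $V=0$, let $K,P$ denote the coefficients at $(J_2,\phi,0)$. Near a point with $V>0$, set $K=P=0$.

Expand in $g$ about the product of four star doublets. At first order only the repulsion contributes, because a single hop changes a star's charge by one. At second order and $V=0$, both hops must connect the same two stars, which gives (14). The bonds of weight $g^2$ have zero projection onto the doublets. The second-order term is smooth in $V$.

In either type of neighborhood, the effective Hamiltonian is therefore, up to a constant,

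$$
\sum_{k=1}^3\Big[\frac{K_g}2\tau_0\tau_k-P_g(\tau_0^-\tau_k^++{\rm H.c.})\Big]+O(g^2V+g^3).\tag{17}
$$

Here $0$ is the central star, $K_g=4gV\mu^2+g^2K$ and $P_g=g^2|P|$. We have removed the phase of $P$ by a gauge transformation. Lemma 2 shows that $K_g-P_g$ is at least a positive constant times $gV+g^2$.

The sum in (17) is again the star Hamiltonian (9), now with hopping $P_g$, repulsion $2K_g$ and no second-neighbor term. By the table, its ground space is a doublet with $\sum_{k=0}^3\tau_k=\pm2$. Its gap is

$$\sqrt{K_g^2+3P_g^2}-2P_g\ge(K_g-P_g)/2 .$$

The error in (17) is $O(g)$ times this gap. For small $g$, the cluster thus has exactly two ground states, of charge $2\sigma$ with $\sigma=\pm1$. They are exactly degenerate by $\Theta$. Applying (11) to (17) gives

$$
\langle\tau_0\rangle=-\sigma M+O(g),\qquad\langle\tau_k\rangle=\sigma\frac{2+M}3+O(g),\qquad M=\frac{K_g}{\sqrt{K_g^2+3P_g^2}}.\tag{18}
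$$

The quantity $M-\frac12$ has a positive lower bound independent of $g$. The central and outer stars are centered on opposite sublattices. Hence (11) and (18) give

$$
\sigma\epsilon_X\epsilon_i\langle S_i^z\rangle>\frac u{4R}\tag{19}
$$

at every site of the cluster, with a uniform positive margin. Here $\epsilon_X$ is the sublattice sign of the cluster center.

## V. Phase diagram of the infinite system

### A. Low-temperature order

Fix $g$ as above and write $H=\sum_XH_X+\lambda W_1+\lambda^2W_2$. Now $X$ labels clusters. Shift $H_X$ so that its doublet has energy zero, and let $\gamma>0$ bound its gap from below. Constants in this subsection may depend on $g$.

*Reduction to the doublets.* For a local term $W$ acting on a set $Z$ of clusters, define

$$
\mathcal S(W)=G_ZW\Pi_Z-\Pi_ZWG_Z .
$$

Here $\Pi_Z$ projects onto the doublets, $\bar\Pi_Z=1-\Pi_Z$, and $G_Z$ inverts $\sum_{X\in Z}H_X$ on the range of $\bar\Pi_Z$. Then

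$$
W+\Big[\mathcal S(W),\sum_XH_X\Big]=\Pi_ZW\Pi_Z+\bar\Pi_ZW\bar\Pi_Z .
$$

Conjugate $H$ by the unitaries $e^{\lambda\mathcal S(W)}$ for all terms of $W_1$, arranged in finitely many layers with disjoint supports. Repeat with $e^{\lambda^2\mathcal S(W')}$ for the resulting second-order terms $W'$. This finite-depth circuit conserves charge and commutes with $\Theta$. The new Hamiltonian has finite range, and its terms are block diagonal up to local errors $O(\lambda^3)$.

The $\bar\Pi_Z$ blocks have norm $O(\lambda)$ and annihilate $\Pi_Z$, as required of $b$ in (6). Expand the $\Pi_Z$ blocks in products of Pauli operators of the doublets, each extended by zero to the excited states of its cluster. Replacing the remaining doublet projections by identities produces only further terms of type $b$. The Pauli coefficients can therefore be computed with all clusters in their doublets.

*First order.* Hopping has zero projection onto the doublets. The repulsion joins leaves of outer stars, whose moments have the sign of $\sigma$. It gives $\lambda Vc_1\sigma_X\sigma_Y$ on adjacent clusters, with $c_1>0$.

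*Second order at $V=0$.* The coefficient of $\lambda^2$ is $-\Pi W_1GW_1\Pi$, where $\Pi$ and $G$ now refer to all clusters. Indeed $\Pi W_2\Pi=0$, and the ordering of the unitaries contributes only commutators with $\sum_XH_X$, whose projections vanish.

Flipping a cluster doublet requires a charge change of four, which two hops cannot supply. The second hop must therefore undo the charge transfer of the first, between the same two clusters. The result is diagonal, and by $\Theta$ it equals ${\rm const}+c_2\sigma_X\sigma_Y$ on each adjacent pair.

To find the sign of $c_2$, let $g\to0$. The intermediate clusters have odd charge, whereas every product of four star doublets has even charge. The energy denominators therefore stay bounded away from zero. In the limit we obtain the expectation of (14), summed over the two star pairs joining the clusters. The pair-transfer term has zero expectation, so (18) gives

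$$
c_2\to K\Big(\frac{2+M}3\Big)^2>0 .
$$

The convergence is uniform, and we take $g$ small enough that $c_2>0$.

*Application of Lemma 1.* At fixed $g$, the second-order coefficients are smooth in $V$. Near a point with $V>0$ we set $c_2=0$. In both cases the interaction of the doublets is

$$
\frac\kappa2\sum_{\langle X,Y\rangle}\sigma_X\sigma_Y,\qquad\kappa=2(\lambda Vc_1+\lambda^2c_2),
$$

with local errors $O(\lambda^2V+\lambda^3)=O(\lambda\kappa)$. All adjacent pairs have the same $\kappa$ by lattice symmetry.

Let $\pi_X^\pm$ project onto the doublet state with $\epsilon_X\sigma_X=\pm1$. Up to a constant and terms of type $b$, this Ising interaction is the second sum in (5). Conditions (6) thus hold with $\varepsilon=O(\lambda)$.

Apply Lemma 1 and undo the circuit. The circuit changes each $n_i$ by $O(\lambda)$ and maps $a_i$ to a local operator of the same charge. For small $\delta$ and $\lambda$, Eqs. (18) and (19) and Lemma 1 give (3) for the $+$ state, together with the bound on star charges.

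The equilibrium states obeying these bounds, with the same signs, form a compact convex set. This set is invariant under superlattice translations and under $\Theta\iota$. Averaging over these symmetries gives a periodic state invariant under $\Theta\iota$, whose mean density is exactly $\frac12$. Its image under $\Theta$ is the $-$ state. This proves part (a). ∎

At high temperature the KMS state is unique [15], so it is $\Theta$-invariant and has $\langle n_i\rangle=\frac12$. The ordered regime therefore ends in a thermal phase transition, even at $V=0$.

### B. Outside the ordered region

Suppose that (2) is strictly reversed. By the table, all ground states of a star are neutral.

In an infinite-volume ground state, replace the state of one star by a ground state of (9). This local change cannot lower the energy [15], and it changes the coupling to the other stars by $O(g)$. The star was therefore excited with probability $O(g)$, which gives $\langle q^2\rangle=O(g)$.

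At $\phi=0$, the levels $\chi_0$ and $\chi_{\pm1}$ cross only at $J_2=\frac13$. This value lies in $\mathcal R$ for every $V\ge0$. The star's ground space is thus spanned either by $\chi_0$ or by $\chi_{\pm1}$. These are respectively even and odd under the unitary flip $n_i\to1-n_i$. Since $S_i^z$ is odd, its projection onto either space vanishes. Hence $\langle S_i^z\rangle=O(\sqrt g)$, which proves part (b). ∎

## VI. Density correlations in the extended Monte-Carlo action

In the lattice action $S_{\rm L}$ of Ref. [2], the density at site $i$ and time slice $l$ is $\rho_{il}=\sin^2\vartheta_{il}$. The angle $\vartheta$ is called $\chi$ there. At $V=0$ it enters only through $\sin2\vartheta_{il}$, in the hopping terms and in the Jacobian.

**Proposition.** *In the ensemble $e^{-S_{\rm L}}$ with $V=0$,*

$$\big\langle(\rho_{il}-\tfrac12)(\rho_{jl}-\tfrac12)\big\rangle=0\qquad(i\ne j)$$

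*for all hopping amplitudes, fluxes, temperatures and system sizes.*

*Proof.* Replace the single variable $\vartheta_{il}$ by $\pi/2-\vartheta_{il}$. The action and the integration measure are unchanged, while $\rho_{il}-\frac12$ changes sign. ∎

The approximation thus enlarges the global particle-hole symmetry to a local one. For the hoppings of Eq. (1), it predicts no density order where the theorem proves that order exists. Its lack of density order at $V=0$ is therefore not evidence for a featureless state on the uniform lattice.

## VII. Conclusion

On the modulated honeycomb lattice, the intermediate regime has spontaneous density order and a thermal transition. Its one-body density matrix decays exponentially, so the momentum distribution is analytic, with neither a condensate nor a Bose surface. The bounds are uniform on compact subsets of $\mathcal R$. The order therefore persists from $V=0$ to any prescribed repulsion without an intervening symmetric phase.

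The mechanism has two steps. Frustration makes the ground state of a star charged. Destructive interference then keeps pair hopping weaker than the induced repulsion.

The interval (4) is close to the numerical interval $0.21\lesssim J_2/J_1\lesssim0.36$ of the uniform lattice [4–6]. This suggests that the same phase extends to $g=\lambda=1$, but we have not proved that it does.

## References

1. G. Jotzu et al., Nature **515**, 237 (2014).
2. T. Nakafuji and I. Ichinose, arXiv:1705.06012.
3. C. N. Varney, K. Sun, V. Galitski and M. Rigol, Phys. Rev. Lett. **107**, 077201 (2011).
4. Z. Zhu, D. A. Huse and S. R. White, Phys. Rev. Lett. **111**, 257201 (2013).
5. R. F. Bishop, P. H. Y. Li and C. E. Campbell, Phys. Rev. B **89**, 214413 (2014).
6. I. V. Lukin, M. O. Luhanko, Yu. V. Slyusarenko and A. G. Sotnikov, arXiv:2605.18982.
7. T. A. Sedrakyan, L. I. Glazman and A. Kamenev, Phys. Rev. Lett. **114**, 037203 (2015).
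8. A. L. Chernyshev, Phys. Rev. B **112**, 174413 (2025).
9. J. Wojtkiewicz, K. Wohlfeld and A. M. Oleś, arXiv:2211.13178.
10. F. Mila, Phys. Rev. Lett. **81**, 2356 (1998); W.-F. Tsai and S. A. Kivelson, Phys. Rev. B **73**, 214510 (2006).
11. C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).
12. N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
13. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
14. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
15. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Secs. 5.3 and 6.2.
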